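\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Polarized cohomological rigidity of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a graded ring isomorphism between the integral cohomology rings of two Schubert varieties of types $A$, $D$, $E$ comes from an isomorphism of varieties as soon as it takes one ample class to an ample class. It follows that smooth Schubert varieties of these types are symplectically cohomologically rigid. The first statement fails if any other Kac--Moody type is allowed.
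\end{abstract}
\maketitle

\section{Introduction}

Each element $w$ of the Weyl group of a Kac--Moody group determines a Schubert variety $X_w$ in the full flag variety. It is projective and paved by affine cells, so $H^*(X_w;\Z)$ carries a distinguished basis, the Schubert basis. Develin, Martin and Reiner \cite{DMR} asked when two Schubert varieties are isomorphic, and showed that the cohomology ring decides this for Ding's partition varieties. Richmond and Slofstra \cite[Theorem 1.3]{RS21} proved that two Schubert varieties are isomorphic exactly when some isomorphism of their cohomology rings preserves the whole Schubert basis. They asked what survives without that basis.

\begin{question}[Richmond--Slofstra]\label{Q_RS}\cite[Question 1.4]{RS21}
Are two smooth Schubert varieties with isomorphic integral cohomology rings diffeomorphic, or homeomorphic?
\end{question}

The answer is yes for toric Schubert varieties, since they are Bott manifolds and Choi, Hwang and Jang \cite{CHJ} proved cohomological rigidity for these. Lee, Masuda and Park \cite{LMP} showed that toric Schubert varieties of simply-laced finite type are even determined as varieties by their cohomology rings. For general toric manifolds, cohomological rigidity fails \cite{FGIL}.

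In toric topology the rigidity problem has a symplectic version, in which one remembers a single positive class of degree two. Pabiniak and Tolman \cite{PT} solved it for $\Q$-trivial Bott manifolds with rational forms. Cho, Lee, Masuda and Park \cite{CLMP} treated Fano Bott manifolds with the class $c_1$. This paper takes up the corresponding version of Question~\ref{Q_RS}. Call a graded ring isomorphism \emph{polarized} if it takes some ample class to an ample class. Here real classes are allowed.

\begin{theorem}[Theorem~\ref{thm_body}]\label{thm_main}
Let $X$ and $X'$ be Schubert varieties, possibly singular, in the full flag varieties of two semisimple groups of simply-laced type. Then every polarized isomorphism
\[
\varphi\colon H^*(X';\Z)\to H^*(X;\Z)
\]
is induced by an isomorphism of varieties $X\to X'$.
\end{theorem}

So in these types the Schubert basis in the theorem of Richmond and Slofstra can be replaced by one ample class. We prove this for a larger family, the \emph{admissible} Schubert varieties of Definition~\ref{def_adm}. It also contains every toric Schubert variety of every simply-laced Kac--Moody group.

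\begin{corollary}\label{cor_main}
Let $X$ and $X'$ be smooth admissible Schubert varieties, and let $\varphi\colon H^*(X';\Z)\to H^*(X;\Z)$ be a graded ring isomorphism.
\begin{enumerate}
\item If $\varphi[\eta']=[\eta]$ for K\"ahler forms $\eta,\eta'$, then $\varphi$ is induced by a symplectomorphism $(X,\eta)\to(X',\eta')$.
\item If $X$ and $X'$ are Fano and $\varphi$ preserves $c_1$, then $\varphi$ is induced by an isomorphism of varieties.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases Theorem~\ref{thm_body} gives an isomorphism $f\colon X\to X'$ with $f^*=\varphi$. This proves (2). In case (1), the segment from $\eta$ to $f^*\eta'$ consists of cohomologous K\"ahler forms, so Moser's theorem isotopes $f$ to a symplectomorphism.
\end{proof}

The restriction on the Lie type in Theorem~\ref{thm_main} is exactly right.

\begin{theorem}[Theorem~\ref{thm_sharp_body}]\label{thm_sharp}
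Suppose that a generalized Cartan matrix is not of simply-laced finite type. Then its flag variety contains a smooth Schubert variety $X$ whose cohomology ring admits a polarized isomorphism with that of a Schubert variety $X'\not\cong X$ of simply-laced finite type.
\end{theorem}

These theorems settle the polarized problem in simply-laced finite type. They fall short of Question~\ref{Q_RS} as posed: we prove nothing about ring isomorphisms that match no pair of ample classes.

The plan of the proof is taken from \cite{CLMP}. There one compares two towers stage by stage, using the canonical classes $y_i$ of Choi, Masuda and Murai \cite{CMM}. The first Chern class removes the freedom to rescale these classes, and twisting coefficients which are congruent modulo $2$ are shown to agree, up to an elementary operation, because the Fano condition makes them small. In our setting the fibres are Schubert varieties, congruence modulo $2$ becomes congruence modulo a root lattice, and ``small'' becomes ``minuscule''. The new step is to recognize the last stage of the tower. We do this by applying the Perron--Frobenius theorem to a semidefinite quadratic relation. Our decomposition of a Schubert variety into stages extends the directed Dynkin diagrams of \cite{LMP}.

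Section~\ref{sec_Schubert} recalls Schubert varieties and presents the admissible ones as towers. Section~\ref{sec_quad} studies the quadratic relations in their cohomology. Theorems~\ref{thm_main} and~\ref{thm_sharp} are proved in Section~\ref{sec_main}.

\section{Schubert varieties}\label{sec_Schubert}

Our general reference is \cite{Kum}. Until Theorem~\ref{thm_sharp_body}, all generalized Cartan matrices are simply-laced, that is, their off-diagonal entries are $0$ or $-1$. We identify the simple reflections with the nodes of the Dynkin graph, and write $r\sim s$ for adjacent nodes. The Bruhat order is denoted by $\le$.

The \emph{support} $\Gamma=\Gamma(w)$ is the subgraph induced on the nodes $s\le w$. The variety $X_w$ lies in the flag variety attached to $\Gamma$. Hence a graph isomorphism $\sigma\colon\Gamma(w)\to\Gamma(w')$ with $\sigma(w)=w'$ induces an isomorphism $X_w\to X_{w'}$, which takes the curve $X_s$ to $X_{\sigma(s)}$.

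\subsection{Cohomology rings}

The Schubert classes $\xi_u\in H^{2\ell(u)}(X_w;\Z)$ with $u\le w$ form a basis of $H^*(X_w;\Z)$. We put $\xi_u=0$ if $u\not\le w$, and $\omega_s=\xi_s$. The lattice
\[
L=H_2(X_w;\Z)
\]
has the basis $\alpha_s=[X_s]$, $s\in\Gamma$, which is dual to the basis $\omega_s$. For distinct nodes $r,s$, the Chevalley formula gives
\begin{equation}\label{eq_Chev}
\omega_s^2=\sum_{t\sim s}\xi_{ts},\qquad
\omega_r\omega_s=\begin{cases}\xi_{rs}+\xi_{sr}&\text{if } r\sim s,\\ \xi_{rs}&\text{otherwise.}\end{cases}
\end{equation}
We call $\lambda\in H^2(X_w;\R)$ \emph{positive} if $\lambda(\alpha_s)>0$ for all $s\in\Gamma$. Ample classes and K\"ahler classes are positive.

\subsection{Admissible Schubert varieties}

Let $C\subset\Gamma$ be a connected subgraph of finite type. We give $R_C=\bigoplus_{s\in C}\Z\alpha_s$ the inner product $(\ ,\ )$ defined by the Cartan matrix. It is then a root lattice, whose roots are its shortest nonzero vectors, of square length $2$. The fundamental weights $\varpi_s\in R_C\otimes\R$ are defined by $(\varpi_s,\alpha_t)=\delta_{st}$. They are nonnegative combinations of the $\alpha_t$. The node $s$ and the weight $\varpi_s$ are \emph{minuscule} if $(\varpi_s,\beta)\le1$ for every root $\beta$.

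The following well-known fact plays the role of the parity argument of \cite{CLMP}.

\begin{lemma}\label{lem_min}
Let each of $\mu,\mu'$ be zero or a minuscule fundamental weight. If $\mu-\mu'\in R_C$, then $\mu=\mu'$.
\end{lemma}

\begin{proof}
Otherwise write $\mu-\mu'=\beta_1+\dots+\beta_m$ as a sum of as few roots as possible. We have $(\beta_1,\beta_j)\ge0$ for all $j$, since otherwise $\beta_1+\beta_j$ would be a root or zero. Thus $(\mu-\mu',\beta_1)\ge2$. But $(\mu,\beta_1)$ and $(\mu',\beta_1)$ both lie in $\{0,1\}$ or both lie in $\{0,-1\}$.
\end{proof}

\begin{definition}\label{def_adm}
We call $w$ and $X_w$ \emph{admissible} if $w=v_1\cdots v_k$, where the supports $C_i=\Gamma(v_i)$ are pairwise disjoint, connected and of finite type, and the following conditions hold.
\begin{enumerate}
\item If $r,s\in C_i$ are adjacent, then both $rs\le v_i$ and $sr\le v_i$.
\item If $h<i$, then a node of $C_h$ has at most one neighbour in $C_i$, and any such neighbour is a minuscule node of $C_i$.
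\end{enumerate}
The $C_i$ are the \emph{pieces} of $w$. A piece is a \emph{top piece} if no edge joins it to a later piece.
\end{definition}

\begin{proposition}\label{prop_adm}
Every element of a Weyl group of simply-laced finite type is admissible.
\end{proposition}

\begin{proof}
For an edge $\{r,s\}$ of $\Gamma$, at least one of $rs$ and $sr$ lies below $w$. If only $rs$ does, replace the edge by an arrow $r\to s$. Let the $C_i$ be the components which remain when the arrows are deleted. Since $\Gamma$ is a forest, we can number them so that every arrow points to a later component.

In a reduced word for $w$, suppose that a letter $s\in C_i$ immediately precedes a letter $r\in C_h$ with $h<i$. If they were adjacent nodes, we would have $r\to s$ and $sr\le w$, which is impossible. So they commute. Sorting the word gives $w=v_1\cdots v_k$, and (1) follows from the subword property.

A node $r\notin C_i$ has at most one neighbour $s\in C_i$, again because $\Gamma$ is a forest. The Cartan form on $C_i\cup\{r\}$ is positive definite, and its value on $\alpha_r+\varpi_s$ is $2-(\varpi_s,\varpi_s)$. Hence $(\varpi_s,\varpi_s)<2$. By the Cauchy--Schwarz inequality, the integer $(\varpi_s,\beta)$ is less than $2$ for every root $\beta$ of $C_i$. This proves (2).
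\end{proof}

\begin{example}
For any graph on the nodes $s_1,\dots,s_n$, the element $w=s_1\cdots s_n$ is admissible, with one-node pieces. The variety $X_w$ is a Bott manifold whose twisting coefficients are $0$ or $1$, and these can be prescribed arbitrarily.
\end{example}

If $C=C_i$ is a top piece, then $v=v_i$ commutes with the later factors. Thus $w=\bar wv$, where the product $\bar w$ of the other factors is admissible.

\begin{lemma}\label{lem_bundle}
Let $w$ be admissible. Then $H^*(X_w;\Q)$ is generated in degree two. For a top piece $C$, the classes $\omega_r$ with $r\notin C$ generate a subalgebra identified with $H^*(X_{\bar w};\Q)$. The quotient by the ideal they generate is $H^*(X_v;\Q)$.
\end{lemma}

\begin{proof}
No letter of $C$ occurs in $\bar w$, so $w=\bar wv$ is a Billey--Postnikov decomposition. By \cite[Theorem 3.3]{RS16}, the projection of $X_w$ to the partial flag variety attached to $C$ is a locally trivial bundle over its image, with fibre $X_v$. The subvariety $X_{\bar w}$ maps bijectively, hence homeomorphically, onto this image. The classes $\omega_r$ with $r\notin C$ are pulled back from the base.

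Let $G_C/B$ be the flag variety of $C$. Its rational cohomology is generated by the $\omega_s$, $s\in C$, and
\begin{equation}\label{eq_fibre}
H^*(X_v;\Q)=H^*(G_C/B;\Q)\big/\operatorname{span}\{\xi_u\mid u\not\le v\}.
\end{equation}
The assertions now follow from the Leray--Hirsch theorem and induction on the number of pieces.
\end{proof}

\section{Quadratic relations}\label{sec_quad}

Let $w$ be admissible, and let $K$ be the kernel of the product map $\operatorname{Sym}^2H^2(X_w;\R)\to H^4(X_w;\R)$. We regard elements of $K$ as quadratic forms on $L\otimes\R$. For $q\in K$, put
\[
b_q(x,z)=q(x+z)-q(x)-q(z),
\]
and let $\ker q$ be the kernel of this bilinear form.

\begin{lemma}\label{lem_K}
The space $K$ has the basis
\[
q_i=\sum_{s\in C_i}\omega_s^2-\sum\omega_r\omega_s\qquad(1\le i\le k),
\]
where the second sum runs over the edges $\{r,s\}$ with $s\in C_i$ and $r\in C_1\cup\dots\cup C_i$.
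\end{lemma}

\begin{proof}
Expand $\sum_sc_s\omega_s^2-\sum_{\{r,s\}}c_{rs}\omega_r\omega_s$ by \eqref{eq_Chev}. It vanishes exactly when $c_{rs}=0$ for all non-adjacent pairs, and $c_{rs}=c_s$ whenever $r\sim s$ and $rs\le w$. For adjacent $r\in C_h$ and $s\in C_i$, we have $rs\le w$ if and only if $h\le i$. So the conditions say that $c_s$ is constant on each piece, and that $c_{rs}$ is the constant belonging to the later of the pieces containing $r$ and $s$.
\end{proof}

Thus, for $q=\sum c_iq_i$ and $s\in C_i$, we have
\begin{equation}\label{eq_Gram}
q(\alpha_s)=c_i,\qquad b_q(\alpha_r,\alpha_s)=-c_i\quad\text{if $r\sim s$ and $r\in C_1\cup\dots\cup C_i$},
\end{equation}
and $b_q(\alpha_r,\alpha_s)=0$ for distinct non-adjacent nodes. On $R_{C_i}$, the form $b_{q_i}$ is the inner product $(\ ,\ )$.

\begin{lemma}\label{lem_psd}
The space $K$ contains a positive definite form. If $C_i$ is a top piece and $U=R_{C_i}\otimes\R$, then
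\[
\{q\in K\mid U\subset\ker q\}
\]
is the hyperplane spanned by the $q_j$ with $j\ne i$. It contains a positive semidefinite form whose kernel is exactly $U$.
\end{lemma}

\begin{proof}
We use induction on the number of pieces. The forms $q_j$ with $j\neq i$ do not involve the variables $\omega_s$, $s\in C_i$, while $q_i$ is positive definite on $U$. This identifies the hyperplane. It is the space of quadratic relations of $X_{\bar w}$, so by induction it contains a semidefinite form $\bar q\ge0$ with kernel $U$. Then $\bar q+\varepsilon q_i$ is positive definite for small $\varepsilon>0$.
\end{proof}

Now let $w$ and $w'$ be admissible. Objects attached to $w'$ will carry a prime. For the induction we need the following weaker form of the hypothesis.

\begin{definition}
A graded algebra isomorphism $\varphi\colon H^*(X_{w'};\Q)\to H^*(X_w;\Q)$ is \emph{positive} if it maps $H^2(X_{w'};\Z)$ onto $H^2(X_w;\Z)$, and if $\varphi(\lambda')=\lambda$ for some positive classes $\lambda'$ and $\lambda$. We write $\psi\colon L\to L'$ for the dual isomorphism of lattices.
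\end{definition}

Note that $\lambda'\circ\psi=\lambda$, and that $q'\mapsto q'\circ\psi$ is an isomorphism $K'\to K$.

We shall use the following form of the Perron--Frobenius theorem \cite[\S2.6]{Hum}. \emph{Suppose that a real symmetric matrix is positive semidefinite and indecomposable, and has nonpositive off-diagonal entries. Then its kernel is either zero or a line spanned by a vector with positive entries.}

\begin{proposition}\label{prop_top}
Let $\varphi$ be positive and let $C$ be a top piece of $w$. Then one of the following holds.
\begin{enumerate}
\item $\psi(R_C)=R_{C'}$ for some top piece $C'$ of $w'$.
\item $C$ is a single node $c$, and $\lambda'(\alpha'_r)<\lambda(\alpha_c)$ for some node $r$ in a top piece of $w'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $U'=\psi(R_C\otimes\R)$. By Lemma~\ref{lem_psd}, the set
\[
H=\{q\in K'\mid U'\subset\ker q\}
\]
is a hyperplane in $K'$, and it contains a positive semidefinite form $p=\sum c_jq'_j$ with kernel $U'$. By \eqref{eq_Gram}, all $c_j$ are nonnegative.

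Suppose first that $c_j=0$ for some $j$. For $r\in C'_j$ we have $p(\alpha'_r)=0$, so $\alpha'_r\in\ker p=U'$ by semidefiniteness. Therefore every form in $H$ vanishes on $\alpha'_r$, and so has zero coefficient at $q'_j$. Since $H$ is a hyperplane, it is spanned by the $q'_h$ with $h\ne j$. In particular each of these forms has $R_{C'_j}$ in its kernel. By \eqref{eq_Gram}, no edge joins $C'_j$ to a later piece, so $C'_j$ is a top piece. By Lemma~\ref{lem_psd}, some form in $H$ has kernel $R_{C'_j}\otimes\R$. Hence $U'=R_{C'_j}\otimes\R$. Intersecting with $L'$ gives (1).

Suppose now that all $c_j$ are positive. By \eqref{eq_Gram}, the Gram matrix of $b_p$ has nonpositive off-diagonal entries, and its indecomposable blocks correspond to the connected components $\Delta$ of $\Gamma'$. Thus $U'=\bigoplus_\Delta U'_\Delta$, where each $U'_\Delta$ is zero or is spanned by a vector with positive coordinates on $\Delta$.

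The space $K'$ also splits as $\bigoplus_\Delta K'_\Delta$, and $K'_\Delta$ contains a form which is positive definite on the span of the $\alpha'_r$, $r\in\Delta$. So each component with $U'_\Delta\ne0$ contributes at least one to the codimension of $H$. It follows that there is exactly one such component $\Delta$, and that $U'$ is a line. Therefore $C=\{c\}$ and
\[
\psi(\alpha_c)=\pm\sum_{r\in\Delta}n_r\alpha'_r
\]
with integers $n_r\ge1$. The sign is $+$ because $\lambda'(\psi\alpha_c)=\lambda(\alpha_c)>0$. The component $\Delta$ has at least two nodes, since its block is singular and has positive diagonal. Hence $\lambda(\alpha_c)>\lambda'(\alpha'_r)$ for every $r\in\Delta$. The last piece contained in $\Delta$ is a top piece, so (2) holds.
\end{proof}

\begin{example}\label{ex_F1}
For $w=rs$ with $r\sim s$, the variety $X_w$ is the Hirzebruch surface $\mathcal H_1$, with relations $q_1=\omega_r^2$ and $q_2=\omega_s^2-\omega_r\omega_s$. The ring automorphism
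\[
\omega_r\mapsto2\omega_s-\omega_r,\qquad\omega_s\mapsto\omega_s
\]
takes $q_1$ to $q_1+4q_2$, whose kernel is spanned by $2\alpha_r+\alpha_s$. So the second case of the proof does arise among ring isomorphisms. This automorphism takes no positive class to a positive class, and it is not induced by an automorphism of the variety.
\end{example}

\section{Main Theorem}\label{sec_main}

A polarized isomorphism of integral cohomology rings is positive. In view of Proposition~\ref{prop_adm}, the next theorem therefore contains Theorem~\ref{thm_main}.

\begin{theorem}[Theorem~\ref{thm_main}]\label{thm_body}
Let $w$ and $w'$ be admissible, and let $\varphi\colon H^*(X_{w'};\Q)\to H^*(X_w;\Q)$ be a positive isomorphism. Then there is a graph isomorphism $\sigma\colon\Gamma\to\Gamma'$ such that
\[
\sigma(w)=w'\qquad\text{and}\qquad\psi(\alpha_s)=\alpha'_{\sigma(s)}\quad\text{for all } s\in\Gamma.
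\]
The corresponding isomorphism $X_w\to X_{w'}$ induces $\varphi$.
\end{theorem}

\begin{proof}
The last assertion follows from the first, since the rational cohomology is generated in degree two by Lemma~\ref{lem_bundle}. It then also holds over $\Z$, as the integral cohomology is torsion free.

We construct $\sigma$ by induction on $|\Gamma|=|\Gamma'|$. There is nothing to prove when $\Gamma$ is empty.

\smallskip
\emph{Step 1: matching a top piece.} Consider the numbers $\lambda(\alpha_s)$ for $s$ in a top piece of $w$, together with the numbers $\lambda'(\alpha'_r)$ for $r$ in a top piece of $w'$. Replacing $\varphi$ by its inverse if necessary, we may assume that the smallest of them is attained in a top piece $C$ of $w$. This excludes case (2) of Proposition~\ref{prop_top}. Hence $\psi(R_C)=R_{C'}$ for a top piece $C'$ of $w'$. Write $w=\bar wv$ and $w'=\bar w'v'$ accordingly, and put $U=R_C\otimes\R$.

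Let $q\in K$ and $q'\in K'$ be the basis elements belonging to $C$ and $C'$. By Lemma~\ref{lem_psd},
\begin{equation}\label{eq_q}
q'\circ\psi=\kappa q+\bar q,\qquad\text{where } \kappa\in\R \text{ and } U\subset\ker\bar q.
\end{equation}
Thus $(\psi x,\psi x)=\kappa(x,x)$ for $x\in R_C$. Both root lattices have minimal square length $2$, so $\kappa=1$. Therefore $\psi|_{R_C}$ is an isometry, and it maps roots to roots.

A root of $C$ is positive exactly when $\lambda$ is positive on it, and the same holds for $C'$ and $\lambda'$. So $\psi$ preserves positive roots, and hence simple roots. We obtain a graph isomorphism $\sigma\colon C\to C'$ with
\[
\psi(\alpha_s)=\alpha'_{\sigma(s)},\qquad\psi(\varpi_s)=\varpi'_{\sigma(s)}\qquad(s\in C).
\]

\smallskip
\emph{Step 2: the fibres.} The classes $\omega_r$ with $r\notin C$ form a basis of the annihilator of $R_C$ in $H^2(X_w;\Z)$, and similarly for $w'$. So $\varphi$ maps one annihilator onto the other. By Lemma~\ref{lem_bundle}, it induces isomorphisms
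\[
\bar\varphi\colon H^*(X_{\bar w'};\Q)\to H^*(X_{\bar w};\Q)\qquad\text{and}\qquad H^*(X_{v'};\Q)\to H^*(X_v;\Q).
\]
The second one takes $\omega'_{\sigma(s)}$ to $\omega_s$ for all $s\in C$. Use $\sigma$ to identify the flag varieties of $C$ and $C'$. Then the ideals \eqref{eq_fibre} for $\sigma(v)$ and for $v'$ coincide. These two elements therefore have the same lower Bruhat interval, so $\sigma(v)=v'$.

\smallskip
\emph{Step 3: the bases.} For $r\in\Gamma\setminus C$, put $\mu_r=\varpi_s$ if $r$ has a neighbour $s\in C$, and $\mu_r=0$ otherwise. By admissibility, $\mu_r$ is well defined and is zero or minuscule. Define a linear projection $y\colon L\otimes\R\to U$ by
\[
y(\alpha_s)=\alpha_s\quad(s\in C),\qquad y(\alpha_r)=-\mu_r\quad(r\notin C).
\]
It is the analogue of the class $y_i$ of \cite{CMM}. By \eqref{eq_Gram}, we have $b_q(x,z)=(x,y(z))$ for $x\in U$ and all $z$. Define $\mu'_r$ and $y'$ in the same way for $w'$. For $x\in U$, equation \eqref{eq_q} with $\kappa=1$ gives
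\[
(\psi x,\,y'\psi z)=b_{q'}(\psi x,\psi z)=b_q(x,z)=(x,\,yz)=(\psi x,\,\psi yz).
\]
Consequently
\begin{equation}\label{eq_y}
y'\circ\psi=\psi\circ y.
\end{equation}

Put $\bar\lambda=\lambda-\lambda\circ y$ and $\bar\lambda'=\lambda'-\lambda'\circ y'$. These classes vanish on $R_C$ and $R_{C'}$ respectively, so they are classes on $X_{\bar w}$ and $X_{\bar w'}$. They are positive, because $\mu_r$ is a nonnegative combination of simple roots and so
\[
\bar\lambda(\alpha_r)=\lambda(\alpha_r)+\lambda(\mu_r)>0\qquad(r\notin C).
\]
By \eqref{eq_y}, we have $\bar\varphi(\bar\lambda')=\bar\lambda$. Thus $\bar\varphi$ is a positive isomorphism. The induction hypothesis provides a graph isomorphism $\sigma\colon\Gamma\setminus C\to\Gamma'\setminus C'$ such that $\sigma(\bar w)=\bar w'$ and
\[
\psi(\alpha_r)=\alpha'_{\sigma(r)}+x_r,\qquad x_r\in R_{C'}\qquad(r\notin C).
\]

\smallskip
\emph{Step 4: the twisting.} Applying \eqref{eq_y} to $\alpha_r$, we find
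\[
x_r=\mu'_{\sigma(r)}-\psi(\mu_r).
\]
By Step 1, each term on the right is zero or a minuscule fundamental weight of $C'$. Their difference lies in $R_{C'}$, so Lemma~\ref{lem_min} shows that $x_r=0$ and $\mu'_{\sigma(r)}=\psi(\mu_r)$.

The second equality says that $r$ is adjacent to $s\in C$ if and only if $\sigma(r)$ is adjacent to $\sigma(s)$. So the two parts of $\sigma$ form a graph isomorphism $\Gamma\to\Gamma'$. It satisfies $\psi(\alpha_s)=\alpha'_{\sigma(s)}$ for all $s\in\Gamma$, and $\sigma(w)=\sigma(\bar w)\sigma(v)=\bar w'v'=w'$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm_sharp}]\label{thm_sharp_body}
Let $A$ be a generalized Cartan matrix which is not of simply-laced finite type. Then there are a smooth Schubert variety $X$ in the flag variety of $A$, a Schubert variety $X'\not\cong X$ of simply-laced finite type, and a polarized isomorphism $H^*(X';\Z)\to H^*(X;\Z)$.
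\end{theorem}

\begin{proof}
It suffices to find non-isomorphic $X$ and $X'$ that are fibres of a smooth projective family over a connected curve. Indeed, parallel transport gives a ring isomorphism, and it matches the restrictions of a relatively ample class.

Suppose that $A$ has an entry $-m\le-2$. Then the Hirzebruch surface $\mathcal H_m$ is a Schubert variety for $A$; see \cite[Example 1.1]{RS21}. It deforms to $\mathcal H_0$ or $\mathcal H_1$, which are Schubert varieties of types $A_1\times A_1$ and $A_2$, and it is isomorphic to neither.

Otherwise $A$ is simply-laced and not of finite type, so its Dynkin graph contains an induced affine Dynkin graph. Let $s_0$ be an extending node of this affine graph. Let $G$ be the simply connected group of the remaining finite graph, with highest root $\theta$ and longest Weyl group element $w_0$. Take $X=X_{s_0w_0}$.

The coroot of $s_0$ acts on $G/B$ as $-\theta^\vee$, and the positive root subgroup of $s_0$ acts trivially on it. Hence $X$ is the $G/B$-bundle over $\C P^1$ associated with the $\mathrm{SL}_2$-bundle $\mathcal O(1)\oplus\mathcal O(-1)$ through the root homomorphism $\mathrm{SL}_2\to G$ of $\theta$. The extensions of $\mathcal O(1)$ by $\mathcal O(-1)$ form a family over $\C$ whose nonzero members are trivial bundles. So $X$ deforms to $X'=\C P^1\times G/B$.

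Isomorphic Schubert varieties have isomorphic support graphs \cite[Lemma 1.8]{RS21}. The support graph of $X$ is connected and that of $X'$ is not, so $X\not\cong X'$.
\end{proof}

\begin{remark}
The integral lattice in degree two cannot be dropped from Theorem~\ref{thm_body}. In the notation of Example~\ref{ex_F1}, the classes $\omega_r$ and $\omega_s-\frac12\omega_r$ have square zero. Sending them to the two standard generators defines an isomorphism $H^*(\mathcal H_1;\Q)\to H^*(\mathcal H_0;\Q)$. It takes ample classes to ample classes, although the surfaces are not homeomorphic.
\end{remark}

\end{document}
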